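# Universal plateau and lifetime of the imbalance in strongly disordered systems of any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Semiclassical simulations suggest that the imbalance of disordered two-dimensional fermions relaxes logarithmically and depends only on $t/\xi_W$, where $\xi_W$ is a stretched exponential of the disorder strength $W$. I study the exact quantum dynamics of the same model at large $W$, in any dimension and uniformly in the volume. Up to times $\exp(a\ln^2W)$, the time-averaged imbalance of every Fock state approaches a plateau at least as fast as a power law, and an explicit function describes it to order $1/W$. This excludes $1/\omega$ noise across that window, and it excludes an asymptotically exact stretched-exponential collapse. For random Fock states, the imbalance is proved to survive until the longer time $\exp(a'\ln^3W)$.

## I. Introduction

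Little is known with certainty about interacting disordered fermions beyond one dimension. Iwanek, Mierzejewski, Polkovnikov, Sels and Sajna [1] simulated them with a mean-field method, the fermionic Gross–Pitaevskii (fGP) approximation. They reported a collapse of the imbalance onto one curve $F(t/\xi_W)$, where $\xi_W=\exp(bW^c)$ and $c\simeq1/2$ in two dimensions. They also found the $1/\omega$ spectral function seen earlier in chains [2].

The strongest rigorous results concern chains. Localization is known on resonance-free intervals [3], and on whole chains under assumptions on level statistics or on the couplings [4–6]. For $d\ge2$, avalanches are expected to destroy localization [7], so the relevant question is how long memory lasts.

Dynamics slower than any power of the coupling was established in [8,9]. The closest result in arbitrary dimension is that of McDonough, Lemm and Lucas [10], who prove a non-perturbatively long prethermal regime. Their time scale, which I quote from memory, is $\exp[c(\ln W)^p]$ with $p\le2$. The value $p=2$ is the natural limit of expansions that need all denominators to be large. There are exponentially many denominators at order $k$, so small ones appear once $k\gg\ln W$.

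This work contains three results that, to my knowledge, are new for $d\ge2$.

1. Between times $T$ and $\exp(a\ln^2W)$, the time-averaged imbalance drifts by at most $CW^{-1/2}T^{-(1-\delta)/2}$ on average, for any fixed $\delta>0$. Resonant regions are included in this bound.
2. In the same window, the imbalance is determined to order $1/W$. As a consequence, the collapse of [1] cannot be asymptotically exact for the quantum model, whatever $b$ and $c$ are.
3. For random initial states the lifetime is at least $\exp(a'\ln^3W)$, beyond the limit $p=2$.

Section II sets up a normal form, and Sec. III reduces the dynamics to a small cluster. Sections IV–VI prove the three results. Section VII treats the fGP equations, and Sec. VIII states what remains open.

## II. Model and method

Let $\Omega\subset\mathbb Z^d$ be a finite box with open boundaries. With hopping $J=1$, the Hamiltonian of [1] is $H=D_0+P$, where

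$$
D_0=\sum_x\epsilon_xn_x,\qquad P=\sum_{\langle xy\rangle}\Big[-\tfrac12(c_x^\dagger c_y+\text{h.c.})+Vn_xn_y\Big].
$$

The $\epsilon_x$ are independent and uniform on $[-W,W]$, and $\mathbb E$ is the disorder average. For a Fock state $\sigma\in\{0,1\}^\Omega$ chosen independently of the disorder, put

$$
I_\sigma(t)=1-\frac2{|\Omega|}\sum_xp_x(t),\qquad p_x(t)=\big|\langle\sigma|n_x(t)|\sigma\rangle-\sigma_x\big|.
$$

At half filling this is the imbalance of [1]. A bar denotes the time average, $\bar X(T)=T^{-1}\int_0^TX(t)\,dt$.

Throughout, $W\ge W_0$. The threshold $W_0$ and all constants depend only on $d$, on $V$, and on $\delta$ where it occurs. They never depend on $\Omega$, $x$ or $\sigma$. Distances are measured in the maximum norm. All operators are even, so operators with disjoint supports commute.

The basic tool is a Schrieffer–Wolff transformation [11] that retains the resonant terms, as in [8]. Fix a smooth even function $\chi$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Given a Hermitian $D$ and a threshold $g>0$, define

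$$
\mathcal L=[D,\cdot\,],\qquad \Pi=\chi(\mathcal L/g),\qquad\Gamma=(1-\Pi)/\mathcal L .
$$

For a series $X(z)=\sum_jz^jX_j$, let $\|X\|_\mu=\sum_j\mu^j\|X_j\|$ and $X_{\le k}=\sum_{j\le k}X_j$. Then $\|X(1)-X_{\le k}\|\le\mu^{-k-1}\|X\|_\mu$.

**Lemma 1.** *There are absolute constants $c_0,C$ with the following property. Let $\mu\ge2$, and let $P(z)=\sum_{j\ge1}z^jP_j$ have Hermitian coefficients and satisfy $\|P\|_\mu\le c_0g$. Then there is a series $Y=\sum_{j\ge1}z^jY_j$ with Hermitian coefficients such that $A=\Gamma Y$ and $Z=\Pi Y$ obey*

$$
e^{A}(D+P)e^{-A}=D+Z,\qquad\|A\|_\mu\le1,\qquad\|Z\|_\mu\le g .
$$

*Each $Y_j-P_j$ is a linear combination of nested commutators of two or more operators $P_i$, $\Gamma Y_i$, $(1-\Pi)Y_i$, whose orders sum to $j$. If $D=\sum_y\epsilon_yn_y$ and $P$ is independent of $\epsilon$, then $\|\partial Z/\partial\epsilon_y\|_\mu\le C$ for all real $\epsilon$.*

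*Proof.* The functions $\chi(u)$ and $(1-\chi(u))/u$ lie in the Sobolev space $H^2(\mathbb R)$. Their Fourier transforms are therefore integrable against $1+|s|$. Writing $\Pi$ and $\Gamma$ as integrals of the isometries $e^{is\mathcal L/g}$ gives $\|\Pi\|\le C$ and $\|\Gamma\|\le C/g$. A derivative in $\epsilon_y$ costs one more factor $1/g$.

Since $[A,D]=-(1-\Pi)Y$, the desired identity is equivalent to

$$
Y=e^{\operatorname{ad}A}P-\big(\varphi(\operatorname{ad}A)-1\big)(1-\Pi)Y,\qquad\varphi(u)=\frac{e^u-1}u. \tag{1}
$$

On the ball $\|Y\|_\mu\le2c_0g$ we have $\|\operatorname{ad}A\|\le Cc_0$. For small $c_0$, the right side of (1) maps this ball into itself with Lipschitz constant at most $1/2$. It preserves Hermiticity, because $\Gamma$ maps Hermitian operators to anti-Hermitian ones.

The fixed point obeys the stated bounds, and expanding (1) in $z$ gives the structure of $Y_j$. The explicit $\epsilon_y$-derivative of the right side is bounded by a constant. The same therefore holds for the derivatives of $Y$ and $Z$. ∎

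From now on, a series used as an operator is evaluated at $z=1$.

Fix a site $x$, and let $B_s$ be the set of sites of $\Omega$ within distance $s$ of $x$. Take $\Lambda=B_R$ with $R\le3\ln^6W$, and put $N=|\Lambda|$. Let $H_\Lambda=D_0^\Lambda+P_\Lambda$ contain the terms inside $\Lambda$. Apply Lemma 1 to $D_0^\Lambda+zP_\Lambda$ with

$$
g=W^{1/2},\qquad\mu=\lambda:=W^{2/5}.
$$

Here $\Pi$ and $\Gamma$ do not enlarge supports. By induction, $A_j$ and $Z_j$ are sums of terms supported on connected sets of at most $j+1$ sites. Each term changes a configuration by a sum of at most $j$ nearest-neighbor hops.

Let $\mathcal V_k$ be the set of nonzero $v\in\{0,\pm1\}^\Lambda$ whose support lies in a connected set of at most $k+1$ sites. Then $|\mathcal V_k|\le Ne^{Ck}$. Fix $a_0>0$ such that

$$
|\mathcal V_k|\le W^{1/10}\quad\text{for }k\le a_0\ln W .
$$

Call $v\in\mathcal V_k$ *resonant* if $|v\cdot\epsilon|<W^{1/2}$. Each local term of $Z_{\le k}$ changes configurations only by resonant vectors.

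Any $m$ linearly independent integer vectors have an $m\times m$ minor of modulus at least 1. Integrating over the corresponding $m$ potentials and taking a union bound gives

$$
\mathbb P(\text{there are }m\text{ independent resonant vectors})\le\big(|\mathcal V_k|W^{-1/2}\big)^m\le\lambda^{-m}. \tag{2}
$$

The bonds leaving $\Lambda$ have total norm at most $CN$. Conjugating them by $e^A$ and truncating at order $k$ yields

$$
e^AHe^{-A}=D_0^\Lambda+Z_{\le k}+H_{\rm far}+O(\eta),\qquad\eta=W^{1/2}\lambda^{-k}. \tag{3}
$$

The error is in operator norm, and $H_{\rm far}$ acts outside $B_{R-k-1}$. The same formula without $H_{\rm far}$ holds for $H_\Lambda$.

## III. Reduction to a small cluster

The next lemma replaces the lattice by a small set of Fock states. It is essential that this set does not depend on the disorder.

**Lemma 2.** *Let $1\le k\le a_0\ln W$ and $R=10k^3$. For each $\sigma$ there is a nonrandom set of at most $e^{Ck^2}$ Fock states of $\Lambda$, containing $\sigma|_\Lambda$, whose projector $\Theta$ has the following property. Let $n_x^\Lambda(t)$ and $n_x^\Theta(t)$ evolve with $H_\Lambda$ and $\Theta H_\Lambda\Theta$, respectively. With probability at least $1-\lambda^{-k}$, for all $T\ge1$ and $|t|\le T$,*

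$$
\|n_x(t)-n_x^\Lambda(t)\|\le CT\eta,\qquad\big\|\big(n_x^\Lambda(t)-n_x^\Theta(t)\big)|\sigma\rangle\big\|\le CNT^2\eta .
$$

*Proof.* By (2), we may assume that the resonant vectors span a space of dimension less than $k$. Their supports then cover fewer than $k(k+1)$ sites. Hence one of the layers $B_{s+k}\setminus B_s$, with $s=k,2k,\dots,k^2(k+1)$, contains none of these sites.

Let $H_{\rm in}$ consist of the potential on $B_s$ and the terms of $Z_{\le k}$ that meet $B_s$. It overlaps the remaining explicit terms of (3) only in this layer. Both parts commute with every $n_y$ in the layer, so they commute with each other.

Up to $O(\eta)$, the operator $e^An_xe^{-A}$ is supported in $B_k\subset B_s$. Up to $O(T\eta)$ it therefore evolves with $H_{\rm in}$ alone, whether one starts from $H$ or from $H_\Lambda$. This proves the first bound.

Let $\Theta$ project on all configurations that lie in some set $\sigma|_\Lambda+w+\mathcal S$. Here $w$ is any sum of at most $4k$ hops, and $\mathcal S$ is the span of any $k$ or fewer vectors of $\mathcal V_k$. An affine space of dimension $j$ contains at most $2^j$ configurations. Thus

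$$
\operatorname{rank}\Theta\le(2dN+1)^{4k}(|\mathcal V_k|+1)^k\,2^k\le e^{Ck^2}.
$$

Consider the vectors $e^{iH_\Lambda t'}n_x^me^{-iH_\Lambda t}|\sigma\rangle$ with $m=0,1$ and $|t|,|t'|\le T$. Express both propagators through (3), and truncate the four factors $e^{\pm A}$ at order $k$. The result lies in the range of $\Theta$. These vectors therefore have a component $O(T\eta)$ outside that range.

Finally, $\|\Theta H_\Lambda(1-\Theta)\|\le CN$. Duhamel's formula, applied to the forward and then to the backward evolution, gives the second bound. ∎

## IV. Absence of logarithmic relaxation

Power-law relaxation is expected on phenomenological grounds inside a localized phase [12]. The following bound does not assume such a phase.

**Theorem 1.** *For each $\delta\in(0,\frac12]$ there are $a,C>0$ such that, with $T_2=\exp(a\ln^2W)$,*

$$
\mathbb E\,\big\|\big(\bar n_x(T)-\bar n_x(T')\big)|\sigma\rangle\big\|^2\le\frac C{W\,T^{1-\delta}}\qquad(1\le T\le T'\le T_2).
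$$

*In particular, $\mathbb E|\bar I_\sigma(T)-\bar I_\sigma(T')|\le CW^{-1/2}T^{-(1-\delta)/2}$.*

The proof uses a sum rule for level curvatures, which requires no information on level spacings.

**Lemma 3.** *Let $H(s)=H(0)+sn$ be Hermitian on $\mathbb C^M$, where $n$ is a projector. Let $n_\infty$ be the block-diagonal part of $n$ with respect to the eigenspaces of $H(s)$. Then*

$$
\int_{\mathbb R}\|\bar n(T)-n_\infty\|_{\rm HS}^2\,ds\le M^2/T .
$$

*Proof.* Order the eigenvalues as $E_1\ge\dots\ge E_M$. The sum $S_j=E_1+\dots+E_j$ is the maximum of $\operatorname{Tr}[KH(s)]$ over projectors $K$ of rank $j$. It is therefore convex in $s$, with slope in $[0,j]$. Wherever $E_j>E_{j+1}$, second-order perturbation theory gives

$$
S_j''=2\sum_{\alpha\le j<\beta}\frac{|n_{\alpha\beta}|^2}{E_\alpha-E_\beta}.
$$

By convexity, the integral of $S_j''$ over these $s$ is at most $j$. Every pair of distinct eigenvalues is separated by such a gap. Summing over $j$ gives

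$$
\int ds\sum_{E_\alpha\ne E_\beta}\frac{|n_{\alpha\beta}|^2}{|E_\alpha-E_\beta|}\le\frac{M^2}2 .
$$

Time averaging multiplies $n_{\alpha\beta}$ by $\varphi(iu)$, with $u=(E_\alpha-E_\beta)T$. The claim follows from $|\varphi(iu)|^2\le2/|u|$. ∎

*Proof of Theorem 1.* First let $T'\le2T$. Choose the least $k$ with $\lambda^k\ge(WT)^3$. Then $k\le9(1+\ln T/\ln W)$, which is below $a_0\ln W$ if $a$ is small. The errors and the exceptional probability in Lemma 2 are all $O(1/WT)$.

Since $\Theta$ is nonrandom, $\Theta H_\Lambda\Theta$ is affine in $\epsilon_x$, and the coefficient of $\epsilon_x$ is the projector $\Theta n_x$. Apply Lemma 3 with $s=\epsilon_x$, whose density is at most $1/2W$. The expectation in the theorem is then at most $Ce^{Ck^2}/(WT)$.

For $T\le T_2$ we have $k^2\le162(1+a\ln T)$. Hence $e^{Ck^2}\le C'T^\delta$ when $a$ is small enough. For general $T'$, add the bounds for $T,2T,4T,\dots$ with Minkowski's inequality. The resulting geometric series converges. ∎

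To express this in frequency, define the spectral measure by $2^{-|\Omega|}\operatorname{Tr}[n_x(t)n_x]=\int e^{i\omega t}S_x(d\omega)$. Average Theorem 1 over $\sigma$ with $T'=2T$, and use $|\varphi(iu)-\varphi(2iu)|=2\sin^2(u/2)/|u|$. This gives

$$
\mathbb E\,S_x([\omega,2\omega])\le CW^{-1}\omega^{1-\delta}\qquad(2/T_2\le\omega\le1).
$$

A $1/\omega$ law assigns the same weight to every octave. It can therefore extend across this window only with an amplitude smaller than every power of $1/W$.

## V. Universal form of the imbalance

Two-site resonances are a familiar approximation at strong disorder [13–15]. Here they are shown to give the correct leading term throughout the window of Theorem 1. In this section, $T_2$ refers to $\delta=1/2$.

For a bond with $\sigma_x\ne\sigma_y$, let $\Delta_{xy}$ be the change of potential and interaction energy when the two occupations are exchanged. Define

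$$
q(\Delta,t)=\frac{\sin^2\big(t\sqrt{1+\Delta^2}/2\big)}{1+\Delta^2},\qquad q_x(t)=\sum_{y\sim x,\ \sigma_y\ne\sigma_x}q(\Delta_{xy},t).
$$

Let $\nu$ be the number of oppositely occupied neighbors, averaged over sites. For the density wave and the stripes of [1], $\nu=2$ up to boundary corrections.

**Theorem 2.** *Uniformly for $0<T\le T_2$,*

$$
\mathbb E\,|\bar p_x(T)-\bar q_x(T)|\le CW^{-6/5}\ln^2W, \tag{4}
$$

*and*

$$
\mathbb E\,\bar I_\sigma(T)=1-\frac{\pi\nu}{2W}\Big[\int_0^TJ_0(t)\,dt-J_1(T)\Big]+O\big(W^{-6/5}\ln^2W\big). \tag{5}
$$

Here $J_0$ and $J_1$ are Bessel functions. The bracket tends to 1 as $T\to\infty$, and it is independent of $V$ and $d$.

*Proof.* Take $k=20$ in Lemma 2. For $t\le W^4$ we may then replace $H$ by $H_\Lambda$ at an expected cost $O(W^{-3})$, and $N$ is bounded independently of $W$. Put $T_0=W^{2/5}$.

*Short times, $T\le T_0$.* Let $\omega_1\le\omega_2$ be the two smallest values of $|\epsilon_y-\epsilon_{y'}|$ over the bonds of $\Lambda$. (With fewer than two bonds, $p_x=q_x$.) Let $H_1$ be $H_\Lambda$ with all hopping deleted except on the bond that attains $\omega_1$.

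Dividing each deleted matrix element by its potential difference gives an operator $X$ with $[D_0^\Lambda,X]=H_\Lambda-H_1$ and $\|X\|\le C/\omega_2$. Hence

$$
H_\Lambda-H_1=H_\Lambda X-XH_1+O(1/\omega_2).
$$

The first two terms on the right form a total derivative in Duhamel's formula. Therefore

$$
\|e^{-iH_\Lambda t}-e^{-iH_1t}\|\le Cu,\qquad u=\min\{1,(1+t)/\omega_2\}.
$$

Under $H_1$, the state is stationary or performs the two-level oscillation $q$. The deleted bonds contribute at most $Cu^2$ to $q_x$. Since $p_x=\|(n_x-\sigma_x)e^{-iH_\Lambda t}|\sigma\rangle\|^2$, we obtain

$$
|p_x-q_x|\le C\big(u\min\{1,1/\omega_1\}+u^2\big).
$$

The potential differences on two distinct bonds have joint density at most $C/W^2$. Integration over $\omega_1\le\omega_2\le2W$ gives $\mathbb E|p_x-q_x|\le C(1+t)^2W^{-2}\ln^2W$. This proves (4) for $T\le T_0$.

*Intermediate times, $T_0\le T\le W^4$.* Let $G$ be the minimum of $|v\cdot\epsilon|$ over nonzero $v\in\{0,\pm1\}^\Lambda$. By perturbation theory for an isolated level, $H_\Lambda$ has a normalized eigenvector $\psi$ with $\|\psi-\sigma\|\le C\min\{1,1/G\}$. Since $\mathbb P(G<s)\le Cs/W$, we have $\mathbb E\|\psi-\sigma\|^2\le C/W$.

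The operator $X_T=\bar n_x^\Lambda(T)-n_\infty$ has zero expectation in $\psi$. Lemma 3 and the Cauchy–Schwarz inequality give

$$
\mathbb E|\langle\sigma|X_T|\sigma\rangle|\le2\,\mathbb E\big[\|X_T\|\,\|\psi-\sigma\|\big]\le CW^{-1}T^{-1/2}.
$$

Thus $\mathbb E|\bar p_x(T)-\bar p_x(T_0)|\le CW^{-6/5}$.

*Long times, $W^4\le T\le T_2$.* Theorem 1 gives $\mathbb E|\bar p_x(T)-\bar p_x(W^4)|\le CW^{-3/2}$.

Direct integration shows that $\mathbb E|\bar q_x(T)-\bar q_x(T_0)|\le C/(WT_0)$ for all $T\ge T_0$. Together these estimates prove (4).

*Disorder average.* The density of $\Delta_{xy}$ differs from $1/2W$ by at most $C\min\{W^{-1},(1+|\Delta|)W^{-2}\}$. Moreover,

$$
\frac d{dt}\int_{\mathbb R}q(\Delta,t)\,d\Delta=\frac12\int_{\mathbb R}\sin(t\cosh s)\,ds=\frac\pi2J_0(t).
$$

Hence $\mathbb E\,q(\Delta_{xy},t)=\frac\pi{4W}\int_0^tJ_0+O(W^{-2}\ln W)$. Averaging over sites and time gives (5). ∎

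This allows a test of the proposed collapse. Since $1-I\simeq\pi\nu/2W$ and $W=(b^{-1}\ln\xi_W)^{1/c}$, the collapse predicts a drift of order $W^{-1-c}$ per unit of $\ln t$. It fails at that order.

**Corollary.** *For each $W$, choose a lattice and a Fock state with $\nu$ bounded away from zero, and let $I_W$ be its imbalance. There are no $b,c,\alpha>0$ and no function $F$ such that, with $\xi_W=\exp(bW^c)$,*

$$
\sup_{W^\alpha\le t\le T_2}\big|\mathbb E\,I_W(t)-F(t/\xi_W)\big|=o(W^{-1-c})\qquad(W\to\infty).
$$

*Proof.* Suppose that they exist, and increase $\alpha$ until $\frac12+\frac\alpha4>1+c$. The average of $I_W$ over $[T,2T]$ is $2\bar I_W(2T)-\bar I_W(T)$. Let $u(W)$ be its expectation at $T=W^\alpha$. By Theorem 1, every such window inside $[W^\alpha,T_2]$ gives $u(W)+o(W^{-1-c})$.

Put $W_j=(j/b)^{1/c}$, so that $\xi_{W_{j+1}}=e\,\xi_{W_j}$. Comparing $I_{W_j}(t)$ with $I_{W_{j+1}}(et)$ gives

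$$
u(W_{j+1})-u(W_j)=o(j^{-1-1/c}).
$$

By (5), $u(W)\to1$. Summing over $j$ then gives $1-u(W_j)=o(1/W_j)$, which contradicts (5). ∎

## VI. Lifetime for random initial states

The average of $I_\sigma$ over all Fock states is the infinite-temperature autocorrelation of $2n_x-1$, averaged over sites. It stays close to 1 far beyond $T_2$.

**Theorem 3.** *There is $a'>0$ such that, for $|t|\le T_3=\exp(a'\ln^3W)$,*

$$
2^{-|\Omega|}\sum_\sigma\mathbb E\,I_\sigma(t)\ge1-3W^{-2/5}.
$$

The proof applies Lemma 1 a second time, with renormalized energies. Some configurations may then have resonant transitions. A given configuration, however, is very unlikely to start a long sequence of them, and this yields an almost conserved observable.

The use of non-percolating resonances goes back to [8]. The observable is modeled on test functions for kinetically constrained models [16]. A cubic logarithm also occurs in Basko's non-rigorous analysis of a classical chain [17].

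With a small constant $a_1$ to be fixed below, set

$$
k=\lfloor a_0\ln W\rfloor,\quad r=\lfloor a_1\ln W\rfloor,\quad\ell=6rk,\quad\kappa=\lambda^{-k/3},\quad R_0=\lceil\ln^6W\rceil,\quad R=2R_0 .
$$

*Second normal form.* For every $\epsilon\in\mathbb R^\Lambda$, let $D$ be $D_0^\Lambda$ plus the diagonal part of $Z_{\le k}$. It is a classical energy function whose terms have diameter at most $k$. By Lemma 1,

$$
\big|\partial D(\sigma)/\partial\epsilon_y-\sigma_y\big|\le C/\lambda . \tag{6}
$$

Let $\mathcal G$ be the event that $\mathcal V_k$ contains no resonant vector. By (2), $\mathbb P(\mathcal G)\ge1-1/\lambda$. On $\mathcal G$ the operator $Z_{\le k}$ is diagonal, so

$$
e^AH_\Lambda e^{-A}=D+\sum_{i\ge1}P_i',\qquad P_i'=\sum_{ik<j\le(i+1)k}Z_j .
$$

The series $P'(z)=\sum_iz^iP'_i$ satisfies $\|P'\|_{1/\kappa}\le W^{1/2}\kappa^2\le c_0\kappa$. Lemma 1 with $g=\kappa$ and $\mu=1/\kappa$ therefore produces new series $Y',A',Z'$.

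The new maps $\Pi$ and $\Gamma$ enlarge a support by distance at most $k$, because the terms of $D$ commute. By induction, the terms of $Y_i'$ have diameter at most $(6i-4)k$, and their images under these maps have diameter at most $(6i-2)k$. Indeed, $P_i'$ obeys the first bound. So does any nested commutator of two or more factors that obey the second.

These maps only multiply matrix elements in the Fock basis by numbers. Hence $Z'_{\le r}$ changes configurations by sums $v_1+\dots+v_m$, where $v_j\in\mathcal V_{(i_j+1)k}\cup\{0\}$, $i_j\ge1$ and $\sum_ji_j\le r$. Let $\mathcal W$ be the set of nonzero sums of this form. It is nonrandom and symmetric, and its vectors have at most $\ell$ nonzero entries. Since $N\le e^k$,

$$
|\mathcal W|\le e^{Crk}.
$$

Call $\sigma\to\tau$ a *move* if $\tau-\sigma\in\mathcal W$, the support of $\tau-\sigma$ has diameter at most $\ell$, and $|D(\tau)-D(\sigma)|<\kappa$. Off-diagonal elements of $Z'_{\le r}$ occur only on moves.

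Put $U=e^{A'}e^A$, so that $\|U-1\|\le2/\lambda$. For the bonds leaving $\Lambda$, truncate the first conjugation at order $rk$ and the second at order $r$. On $\mathcal G$ this gives

$$
UHU^\dagger=D+Z'_{\le r}+H'_{\rm far}+O(\kappa^r), \tag{7}
$$

where $H'_{\rm far}$ acts outside $B_{R-2\ell}$.

*Sequences of moves.* For every $\epsilon$, form a graph on $\{0,1\}^\Lambda$ whose edges are the moves supported in $B_{R_0}$. Call $\sigma$ *mobile* if more than $r\ell$ occupations vary on its connected component.

**Lemma 4.** *If $a_1$ is small enough, each fixed $\sigma$ satisfies*

$$
\mathbb P(\sigma\text{ is not isolated})\le\kappa^{1/2},\qquad\mathbb P(\sigma\text{ is mobile})\le\kappa^{r/2}.
$$

*Proof.* We have $\ln(1/\kappa)=\frac2{15}k\ln W$ and $\ln|\mathcal W|\le Ca_1k\ln W$. Choose $a_1$ so that $|\mathcal W|\le\kappa^{-1/4}$ and $3^r\le\lambda^{1/2}$.

By (6), the energy change of a prospective move is monotone in the potential of any site that it changes, with slope at least $1/2$ in modulus. The move is therefore allowed with probability at most $2\kappa/W$. Summing over $\mathcal W$ proves the first bound.

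For the second bound, consider vectors $v_1,\dots,v_r$. Let $\mathcal S_j$ be the span of the first $j$ of them, with $\mathcal S_0=\{0\}$, and define

$$
\mathcal N_j=\big\{\tau\in\{0,1\}^\Lambda:\operatorname{dist}_\infty(\tau-\sigma,\mathcal S_j)<\tfrac12\big\}.
$$

Call the sequence *admissible* if, for each $j<r$, the point $\sigma+v_{j+1}$ is a configuration in $(\mathcal N_j+\mathcal W)\setminus\mathcal N_j$. This notion does not involve the disorder.

First we count admissible sequences. By induction, $\mathcal S_j$ is supported on at most $j\ell$ sites, and the elements of $\mathcal N_j$ agree with $\sigma$ elsewhere. Each element of $\mathcal N_j$ is obtained by rounding a point of $\sigma+\mathcal S_j$. So $|\mathcal N_j|$ is at most the number of regions cut out of a $j$-dimensional space by $j\ell$ hyperplanes, which gives

$$
|\mathcal N_j|\le L:=(r\ell+1)^r .
$$

There are thus at most $(L|\mathcal W|)^r$ admissible sequences.

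If $\sigma$ is mobile, its component is not contained in any such $\mathcal N_j$. A shortest path from $\sigma$ to the complement of $\mathcal N_j$ has at most $L$ edges. Take its endpoint as $\sigma+v_{j+1}$. This constructs an admissible sequence with

$$
|D(\sigma+v_i)-D(\sigma)|\le L\kappa\qquad(i=1,\dots,r). \tag{8}
$$

It remains to bound the probability of (8) for a fixed admissible sequence. Since $\operatorname{dist}_\infty(v_j,\mathcal S_{j-1})\ge\frac12$, duality gives vectors $u_j$ with

$$
\|u_j\|_1=1,\qquad u_j\perp\mathcal S_{j-1},\qquad u_j\cdot v_j\ge\tfrac12 .
$$

The matrix $(v_i\cdot u_j)$ is triangular. Its diagonal entries are at least $1/2$, and all its entries have modulus at most 1. Forward substitution shows that its inverse has norm at most $3^r$ on $\ell^\infty$.

Replace $\epsilon$ by $\epsilon+\sum_j\theta_ju_j$. By (6), the $r$ energy differences in (8) equal this matrix applied to $\theta$, plus a function with Lipschitz constant at most $Cr/\lambda\le3^{-r}/2$. The set of $\theta$ satisfying (8) therefore has diameter at most $4\cdot3^rL\kappa$ in the maximum norm.

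Now average over $\theta\in[0,1/r]^r$. Every such translate of $[-W-1,W+1]^N$ contains $[-W,W]^N$. Fubini's theorem gives

$$
\mathbb P\big(\text{(8) holds}\big)\le(1+1/W)^N(4r3^rL\kappa)^r .
$$

Consequently $\mathbb P(\sigma\text{ is mobile})\le2\big(4r3^rL^2|\mathcal W|\kappa\big)^r$. This is at most $\kappa^{r/2}$, because $\ln(4r3^rL^2)=O(\ln W\ln\ln W)$ is negligible compared with $\ln(1/\kappa)$. ∎

*Proof of Theorem 3.* Define a diagonal operator $Q$ as follows. Set $Q(\sigma)=2\sigma_x-1$ if the occupation of $x$ is constant on the component of $\sigma$, and $Q(\sigma)=0$ otherwise. It depends only on the sites in $B_{R_0+k}$, so it commutes with $D$ and $H'_{\rm far}$.

I claim that if $\sigma\to\tau$ is a move with $Q(\sigma)\ne Q(\tau)$, then $\sigma$ or $\tau$ is mobile. Such a move is not an edge of the graph, so $\sigma$ and $\tau$ agree on $B_{R_0-\ell}$. We may therefore assume $Q(\sigma)=0\ne Q(\tau)$.

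Suppose that $\sigma$ is not mobile. Since $(r\ell+2)\ell\le R_0$, some layer $B_{s+\ell}\setminus B_s$ inside $B_{R_0-\ell}$ has constant occupations on the component of $\sigma$. Take a path from $\sigma$ that changes the occupation of $x$. Each of its moves lies inside $B_s$ or outside $B_{s+\ell}$. The energy changes of the inner moves depend only on $B_{s+\ell}$, so the same inner moves can be performed starting from $\tau$. This gives $Q(\tau)=0$, a contradiction, and the claim follows.

Let $\Xi$ project on the mobile configurations, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm for the normalized trace. The claim says that $(1-\Xi)[Z'_{\le r},Q](1-\Xi)=0$. With (7) and $\|Z'_{\le r}\|\le\kappa$, we obtain on $\mathcal G$

$$
\|[H,U^\dagger QU]\|_2\le\|\Xi\|_2+C\kappa^r .
$$

Write $m_x=2n_x-1$. Comparing it with $U^\dagger QU$ gives

$$
\|m_x(t)-m_x\|_2\le2\|m_x-Q\|_2+8/\lambda+|t|\big(\|\Xi\|_2+C\kappa^r\big).
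$$

By Lemma 4, $\mathbb E\|m_x-Q\|_2^2\le\kappa^{1/2}$ and $\mathbb E\|\Xi\|_2^2\le\kappa^{r/2}$. The autocorrelation of $m_x$ equals $1-\frac12\|m_x(t)-m_x\|_2^2$, and it is at least $-1$ off $\mathcal G$. Its expectation is therefore at least

$$
1-2/\lambda-C\big(\lambda^{-2}+\kappa^{1/2}+t^2\kappa^{r/2}\big).
$$

This exceeds $1-3/\lambda$ for $|t|\le\kappa^{-r/8}=\exp(rk\ln W/60)$. Averaging over $x$ completes the proof. ∎

## VII. Semiclassical dynamics

The first normal form also gives a lifetime for the equations simulated in [1]. Let $H_{\rm cl}=\sum_y\epsilon_y\rho_{yy}+P_{\rm cl}$, where $P_{\rm cl}$ is a sum of fixed real on-site and bond polynomials of degree at most two in the one-body matrix $\rho$. This covers fGP and Hartree–Fock. The evolution is $i\dot O=[O,H_{\rm cl}]$, where the bracket $[\operatorname{Tr}X\rho,\operatorname{Tr}X'\rho]=\operatorname{Tr}[X,X']\rho$ is extended by the Leibniz rule.

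**Proposition.** *There are $a'',C>0$, depending on $d$ and the local terms of $P_{\rm cl}$, such that every Hermitian initial condition with $\|\rho\|\le1$ satisfies*

$$
\mathbb E|\rho_{xx}(t)-\rho_{xx}(0)|\le CW^{-2/5}\qquad\text{for }|t|\le\exp(a''\ln^2W).
$$

*Proof.* Take $k=\lfloor a_0\ln W\rfloor$ and $R=k+1$. Work modulo $z^{k+1}$ with series whose $j$th coefficient has degree at most $j+1$. As the norm of a polynomial, use $(k+1)^2$ times the sum of the moduli of its coefficients. Then $\|[X,X']\|\le2\|X\|\|X'\|$, and the proof of Lemma 1 applies with conjugation read as $e^{\operatorname{ad}A}$.

Each monomial that occurs is an eigenvector of $\mathcal L$ with eigenvalue $v\cdot\epsilon$. Here $v$ is an integer vector with $\|v\|_1\le2k+2$, supported in a connected set of at most $k+1$ sites. There are at most $Ne^{Ck}$ such vectors. After decreasing $a_0$, no nonzero one is resonant with probability at least $1-1/\lambda$.

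On that event, $e^{-\operatorname{ad}A}\rho_{xx}=\sum_{j\le k}z^jQ_j$ is conserved modulo $z^{k+1}$. Thus $Q=\sum_{j\le k}Q_j$ satisfies $[H_{\rm cl},Q]=[P_{\rm cl},Q_k]$. The flow preserves the spectrum of $\rho$, so all entries of $\rho$ remain bounded by 1. Hence $|Q-\rho_{xx}|\le C/\lambda$ and $|\dot Q|\le CNk^2\lambda^{-k}$. The claim follows for $|t|\le\lambda^{k/2}$. ∎

## VIII. Conclusions

At strong disorder and in every dimension, the time-averaged quantum imbalance settles at $1-\pi\nu/2W+o(1/W)$. Its remaining drift is bounded by a power law until $\exp(a\ln^2W)$. Logarithmic relaxation and the stretched-exponential collapse therefore do not describe the large-$W$ quantum dynamics in this window. For random initial states, memory persists at least until $\exp(a'\ln^3W)$.

Three limitations remain. The threshold $W_0$ is large and has not been estimated, so the theorems do not contradict the data of [1] at $W\le12$. The Corollary concerns the quantum model, while for fGP only a lower bound on the lifetime is proved. Finally, I obtain no upper bound on the time at which the imbalance decays by a finite fraction. Whether that time is a stretched exponential of $W$ is still open.
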